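\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand{\cat}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\id}{id}
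\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title{Categorical smallness characterized:\\ hereditary algebras and precompact representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functor sending a unital Banach algebra $A$ to the metric space of bounded morphisms $B\to A$ preserves filtered colimits if and only if the Banach algebra $B$ is finite-dimensional and hereditary. The $C^*$ analogue holds if and only if $B$ is finite-dimensional. For a topological group, the functor of (unitary) representations preserves filtered colimits if and only if all such representations have precompact range, and we identify the locally compact groups with either property. In all four cases it suffices to test colimits of injections, or colimits of surjections.

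This extends Chirvasitu's theorem on semisimple algebras and compact groups to its exact range of validity. It also removes commutativity from Chirvasitu and Ko's description of the $C^*$-algebras that are finitely generated in the metric-enriched sense.
\end{abstract}

\section*{Introduction}

An object $c$ of a category $\cC$ is {\it finitely presentable} if $\cC(c,-)$ preserves filtered colimits, and {\it finitely generated} if it preserves those whose connecting maps are monomorphisms \cite{ar}. In functional analysis hom spaces carry a uniform metric, and it is natural to ask for preservation in the category $\cat{CMet}$ of complete metric spaces. The main requirement is then that a morphism into a colimit be a uniform limit of morphisms factoring through the stages. Several classes of objects are known to be small in this sense.
\begin{itemize}
\item Finite-dimensional Banach spaces are, by Ad\'amek and Rosick\'y \cite[Proposition 7.6]{ar-ap} for colimits of isometries and by Rosick\'y \cite[Theorem 3.1]{ros} in general.
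\item Finite-dimensional $C^*$-algebras are small for colimits of embeddings (\cite[Lemma 2.3]{brat}, \cite[Proposition 3.5]{ck}). Chirvasitu and Ko show that no other {\it commutative} $C^*$-algebras are \cite[Proposition 3.3]{ck}.
\item Chirvasitu \cite[Theorem A]{chi} proves that all filtered colimits are preserved by the functors
\begin{equation}\label{eq:four}
\begin{aligned}
\cat{BAlg}_1(B,-),\ \Rep(\bG,-)&:\ \cat{BAlg}_{1,\le1}\longrightarrow\cat{CMet},\\
\cC^*_1(B,-),\ \Rep^*(\bG,-)&:\ \cC^*_1\longrightarrow\cat{CMet},
\end{aligned}
\end{equation}
provided $B$ is finite-dimensional semisimple and $\bG$ is a compact group. Here $\Rep$ and $\Rep^*$ denote norm-continuous representations and unitary ones respectively (see Notation~\ref{not:main}).
\end{itemize}

We drop all assumptions on $B$ and $\bG$ and determine when the conclusion of the last result holds. Recall that an algebra is {\it hereditary} if its left ideals are projective modules.

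\begin{theoremN}\label{thn:main}
Let $\cF$ be one of the functors \eqref{eq:four}, for an arbitrary unital Banach algebra, unital $C^*$-algebra or topological group. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cF$ preserves filtered colimits.
\item $\cF$ preserves filtered colimits with injective connecting maps.
\item $\cF$ preserves filtered colimits with surjective connecting maps.
\item The relevant one of the following conditions holds:
\begin{enumerate}[(1)]
\item for $\cat{BAlg}_1(B,-)$, the algebra $B$ is finite-dimensional and hereditary;
\item for $\cC^*_1(B,-)$, the algebra $B$ is finite-dimensional;
\item for $\Rep(\bG,-)$, every representation of $\bG$ has precompact range;
\item for $\Rep^*(\bG,-)$, every unitary representation of $\bG$ has precompact range.
\end{enumerate}
\end{enumerate}
\end{theoremN}

Semisimplicity is thus more than is needed. The upper triangular matrix algebras are small, as are the path algebras of all finite quivers without oriented cycles, while $\bC[x]/(x^2)$ is not. Case (2) extends \cite[Proposition 3.3]{ck} to all unital $C^*$-algebras.

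For locally compact groups the conditions can be stated without mention of representations. Discrete groups count as Lie groups, and $\bL_0$ is the identity component of $\bL$.

\begin{theoremN}\label{thn:lc}
Let $\bG$ be a locally compact group.
\begin{enumerate}[(1)]
\item $\Rep(\bG,-)$ preserves filtered colimits if and only if every Lie quotient of $\bG$ is compact.
\item $\Rep^*(\bG,-)$ preserves filtered colimits if and only if, for every Lie quotient $\bL$ of $\bG$, the group $\bL/\bL_0$ is finite and there is no non-zero continuous morphism $\bL_0\to\bR$.
\end{enumerate}
\end{theoremN}

The proofs have three main ingredients.
\begin{enumerate}[(a)]
\item Almost multiplicative maps on a finite-dimensional algebra are close to morphisms, uniformly in the target, exactly when the algebra is hereditary (Theorem~\ref{th:fd}). The positive half uses Johnson's Newton iteration \cite[Theorem 3.1]{john}, as does \cite{chi}, with a splitting of the bar resolution in place of a diagonal. The role of Hochschild cohomology in perturbation theory is classical \cite{rt}. The splitting in question is the {\it quasi-freeness} of Cuntz and Quillen \cite{cq}, whose analytic lifting properties are studied in \cite[Chapter 5]{mey}.
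\item Every Banach algebra is a filtered colimit of Banach algebras that map into it compactly (Lemma~\ref{le:cpct}).
\item Filtered colimits of $C^*$ embeddings detect whether a bounded subset of a $C^*$-algebra is precompact (Theorem~\ref{th:detect}). The tool is the quasicentral approximate unit, used as in Arveson's treatment \cite{arv} of Voiculescu's theorem.
\end{enumerate}

Injective $C^*$ morphisms are isometric, but injective contractions of Banach algebras need not be. The last ingredient lets us restrict to isometries for large classes of Banach algebras and groups as well.

\begin{theoremN}\label{thn:iso}
Suppose that $B$ admits a bounded-below morphism into a $C^*$-algebra, and that $\bG$ is locally compact. If $\cat{BAlg}_1(B,-)$ or $\Rep(\bG,-)$ preserves filtered colimits of isometric embeddings, then it preserves all filtered colimits.
\end{theoremN}

We do not know whether the hypotheses of this supplement can be removed; Remarks~\ref{res:end} explain the difficulty.

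\section{Preliminaries}\label{se:prel}

Banach algebras are over a fixed field, $\bR$ or $\bC$, and $C^*$-algebras are complex. All algebras are unital with $\|1\|=1$, and all algebra morphisms are unital. {\it Precompact} means totally bounded.

\begin{notation}\label{not:main}
We follow \cite{chi}, except that $\cat{CMet}$ allows infinite distances.
\begin{enumerate}[(1),wide=0pt]
\item $\cat{CMet}$ is the category of complete metric spaces and $1$-Lipschitz maps.
\item $\cat{BAlg}_1$ and $\cat{BAlg}_{1,\le1}$ are the categories of Banach algebras with bounded and contractive morphisms respectively, and $\cC^*_1$ is that of $C^*$-algebras. Hom spaces are metrized by the operator norm.
\item A {\it representation} of a topological group $\bG$ in $A$ is a norm-continuous morphism $\bG\to A^\times$. These form the space $\Rep(\bG,A)$, with $d(\varphi,\psi)=\sup_g\|\varphi(g)-\psi(g)\|$. For a $C^*$-algebra $A$, the unitary ones form the subspace $\Rep^*(\bG,A)$.
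\end{enumerate}
\end{notation}

Filtered colimits $A=\varinjlim A_i$ are indexed by directed sets, with connecting maps $\iota_{ji}:A_i\to A_j$ and structure maps $\iota_i:A_i\to A$. In both $\cat{BAlg}_{1,\le1}$ and $\cC^*_1$ they are characterized by the density of $\bigcup_i\iota_i(A_i)$ and the formula $\|\iota_ia\|=\inf_{j\ge i}\|\iota_{ji}a\|$. Colimits in $\cat{CMet}$ have the same description. A functor $\cF$ from \eqref{eq:four} therefore preserves a given colimit exactly when it satisfies a {\it distance} condition and a {\it lifting} condition:
\begin{itemize}
\item[(D)] $d(\iota_i\varphi,\iota_i\psi)=\inf_{j\ge i}d(\iota_{ji}\varphi,\iota_{ji}\psi)$ for all $i$ and all $\varphi,\psi\in\cF(A_i)$;
\item[(L)] the elements $\iota_i\psi$, with $i$ arbitrary and $\psi\in\cF(A_i)$, are dense in $\cF(A)$.
\end{itemize}

The first will always come from the following form of Dini's theorem (cf.\ \cite[Lemma 2.1]{chi}).

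\begin{lemma}\label{le:dini}
If $X\subset A_i$ is precompact, then $\sup_{a\in X}\|\iota_{ji}a\|$ decreases to $\sup_{a\in X}\|\iota_ia\|$.
\end{lemma}
\begin{proof}
This is clear for finite $X$. All the maps are contractive, so replacing $X$ by a finite $\varepsilon$-net changes each supremum by at most $\varepsilon$.
\end{proof}

The next reduction is a variant of the passage to products familiar from the theory of weak semiprojectivity \cite{lor}.

\begin{lemma}\label{le:surj}
If $\cF$ preserves filtered colimits with surjective connecting maps, then it satisfies {\rm(L)} for every filtered colimit.
\end{lemma}
\begin{proof}
Given $A=\varinjlim A_i$, form the algebras of bounded families
\[
A'_i=\prod_{j\ge i}A_j,\qquad A''_i=\prod_{j\ge i}A.
\]
With restrictions as connecting maps these are two diagrams of surjections, with colimits $A'$ and $A''$, say. The maps
\[
A_i\to A'_i,\quad a\mapsto(\iota_{ji}a)_j\qquad\text{and}\qquad A'_i\to A''_i,\quad (a_j)_j\mapsto(\iota_ja_j)_j
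\]
induce $s:A\to A'$ and $q:A'\to A''$. The composite $qs$ sends an element to the class of the corresponding constant family.

Fix $\varphi\in\cF(A)$ and $\varepsilon>0$. By (L) for $A'$, some $(\psi_j)_{j\ge i}\in\cF(A'_i)$ has image in $\cF(A')$ at distance $<\varepsilon$ from $s\varphi$. The elements $(\iota_j\psi_j)_j$ and $(\varphi)_j$ of $\cF(A''_i)$ then have images in $\cF(A'')$ at distance $<\varepsilon$. By (D) for $A''$, there is $k\ge i$ with $\sup_{j\ge k}d(\iota_j\psi_j,\varphi)<\varepsilon$. So $\psi_k$ is the required approximate lift.
\end{proof}

One colimit will be used twice. For a Banach or $C^*$-algebra $D$, let $c(D)$ be the algebra of convergent sequences in $D$, and $c_n(D)$ the subalgebra of those that are constant from the $n$th term on. Then $c(D)=\varinjlim c_n(D)$ along isometric embeddings, and for $x=(x_m)\in c(D)$ with limit $x_\infty$ we have
\begin{equation}\label{eq:tail}
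\dist(x,c_n(D))\ge\tfrac12\sup_{m\ge n}\|x_m-x_\infty\|.
\end{equation}

\section{Finite-dimensional algebras: heredity and stability}\label{se:fd}

Let $B$ be a finite-dimensional Banach algebra. Its bar resolution is the exact complex of free bimodules $P_n=B^{\otimes(n+2)}$, which we give the projective norms, with
\[
\partial_n(b_0\otimes\cdots\otimes b_{n+1})=\sum_{r=0}^n(-1)^r\,b_0\otimes\cdots\otimes b_rb_{r+1}\otimes\cdots\otimes b_{n+1}.
\]
Set $\Omega=\im\partial_1=\ker(B\otimes B\to B)$. The derivation $\mathrm db=b\otimes1-1\otimes b$ takes values in $\Omega$ and generates it. Every derivation $D$ of $B$ into a bimodule factors as $s\circ\mathrm d$, for the bimodule map $s(\sum a\otimes b)=\sum D(a)b$ on $\Omega$. Consequently,
\begin{equation}\label{eq:split}
\text{if a derivation }D:B\to P_1\text{ satisfies }\partial_1D=\mathrm d,\text{ then }\Omega\text{ is a projective bimodule}.
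\end{equation}
Indeed, $s$ is then a section of $\partial_1:P_1\to\Omega$.

For a linear map $T:B\to A$ we write $T^\vee(a,b)=T(ab)-T(a)T(b)$.

\begin{theorem}\label{th:fd}
The following conditions on a finite-dimensional Banach algebra $B$ are equivalent.
\begin{enumerate}[(a)]
\item $B$ is hereditary.
\item $\Omega$ is a projective bimodule.
\item For every $R>0$ there are $\delta,C>0$ with the following property. If $A$ is any Banach algebra and $T:B\to A$ is linear and unital, with $\|T\|\le R$ and $\|T^\vee\|\le\delta$, then there is a morphism $\psi:B\to A$ with $\|\psi-T\|\le C\|T^\vee\|$. Moreover, $\psi-T$ takes values in the closed ideal generated by the range of $T^\vee$.
\item $\cat{BAlg}_1(B,-)$ preserves filtered colimits.
\item $\cat{BAlg}_1(B,-)$ satisfies {\rm(L)} for sequences of isometric embeddings of finite-dimensional algebras.
\item If a filtered colimit $A=\varinjlim A_i$ has surjective structure maps, then every morphism $B\to A$ lifts exactly to some $A_i$.
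\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(f) extends the exact lifting obtained for semisimple algebras in \cite[Theorem 2.7]{chi}.

\begin{proof}
{\bf (a)$\Leftrightarrow$(b).} Eilenberg \cite{eil} proves that if a finite-dimensional algebra is separable modulo its radical, then its global dimension equals its projective dimension as a bimodule. The hypothesis is automatic in characteristic zero. Conditions (a) and (b) say respectively that these two dimensions are at most $1$.

\medskip
{\bf (b)$\Rightarrow$(c).} By (b), $\im\partial_2=\ker\partial_1$ is a direct summand of $P_1$. As $P_1$ is free, a projection onto this summand has the form $\partial_2h$ for a bimodule map $h:P_1\to P_2$. Then $\partial_2h\partial_2=\partial_2$, so by exactness there is a linear map $k:P_2\to P_3$ with
\begin{equation}\label{eq:htpy}
h\partial_2+\partial_3k=\id_{P_2}.
\end{equation}
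Fix $h$, $k$, and a linear functional $\lambda$ on $B$ with $\lambda(1)=1$.

Let $T$ be unital with $\|T\|\le R+1$. Put $\omega=T^\vee$, and suppose that $\varepsilon:=\|\omega\|\le1$. The $O$-estimates below are for arguments of norm at most $1$, and their constants depend only on $B,h,k,\lambda$ and $R$. Define
\[
\Phi:P_2\to A,\qquad \Phi(a\otimes b\otimes c\otimes e)=T(a)\,\omega(b,c)\,T(e).
\]
Then $\Phi=O(\varepsilon)$. Since $T$ is multiplicative up to $\varepsilon$,
\begin{equation}\label{eq:almostmod}
\Phi(azb)=T(a)\Phi(z)T(b)+O(\varepsilon^2),\qquad a,b\in B,\ z\in P_2.
\end{equation}
Expanding the definition of $\omega$ gives the identity
\[
T(b)\omega(c,e)-\omega(bc,e)+\omega(b,ce)-\omega(b,c)T(e)=0,
\]
from which
\begin{equation}\label{eq:almostcoc}
\Phi\partial_3(a\otimes b\otimes c\otimes e\otimes f)=\omega(a,b)\omega(c,e)T(f)-T(a)\omega(b,c)\omega(e,f)=O(\varepsilon^2).
\end{equation}

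Set $\eta(b)=\Phi h(1\otimes b\otimes1)$, so that $\eta=O(\varepsilon)$. Evaluate \eqref{eq:htpy} at $1\otimes a\otimes b\otimes1$, whose boundary is $a\otimes b\otimes1-1\otimes ab\otimes1+1\otimes a\otimes b$, and apply $\Phi$. By \eqref{eq:almostmod} and \eqref{eq:almostcoc},
\begin{equation}\label{eq:cob}
T(a)\eta(b)-\eta(ab)+\eta(a)T(b)=\omega(a,b)+O(\varepsilon^2).
\end{equation}
Taking $a=b=1$ shows that $\eta(1)=O(\varepsilon^2)$. The map $T'=T+\eta-\lambda(\cdot)\eta(1)$ is unital, and \eqref{eq:cob} gives
\[
T'^\vee(a,b)=\omega(a,b)+\eta(ab)-T(a)\eta(b)-\eta(a)T(b)+O(\varepsilon^2)=O(\varepsilon^2).
\]
There is thus a constant $K\ge1$, independent of $A$ and $T$, with
\[
\|T'-T\|\le K\varepsilon,\qquad \|T'^\vee\|\le K\varepsilon^2.
\]
Furthermore $T'-T$, and hence $T'^\vee$, takes values in the ideal generated by the range of $\omega$.

Take $\delta=1/(2K)$ and iterate, starting from a map $T$ as in (c). Each step at least halves the defect. The total displacement is therefore at most $2K\|T^\vee\|\le1$, so the iterates keep norm at most $R+1$. They converge to a morphism as in (c), with $C=2K$.

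\medskip
{\bf (c)$\Rightarrow$(d) and (f).} Condition (D) follows from Lemma~\ref{le:dini}. For (L), let $\varphi:B\to A=\varinjlim A_i$ be a morphism, let $R=\|\varphi\|+2$, and let $0<\varepsilon\le1$. Approximating the images of a basis of $B$ that contains $1$, we find a unital linear map $T:B\to A_i$ with $\|\iota_iT-\varphi\|\le\varepsilon$. Then $\|\iota_iT\|<R$ and $\|(\iota_iT)^\vee\|<2R\varepsilon$. By Lemma~\ref{le:dini}, the same bounds hold for $T_j=\iota_{ji}T$ when $j$ is large. If $2R\varepsilon\le\delta$, then (c) provides a morphism $\psi:B\to A_j$ with
\[
\|\iota_j\psi-\varphi\|\le(2CR+1)\varepsilon.
\]
This proves (d). In the situation of (f) we can choose $T$ with $\iota_iT=\varphi$. Then $T_j^\vee$ takes values in the closed ideal $\ker\iota_j$, hence so does $\psi-T_j$, and $\iota_j\psi=\varphi$.

\medskip
{\bf (d)$\Rightarrow$(e)} is formal.

\medskip
{\bf (e)$\Rightarrow$(b).} Let $A=B\oplus c_0(P_1)$, where $c_0(P_1)$ is the space of null sequences $p=(p_r)_{r\ge1}$ in $P_1$. This is a Banach algebra under
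\[
(b,p)(b',p')=(bb',\,bp'+pb'),\qquad \|(b,p)\|=\|b\|+\sup_r\|p_r\|.
\]
Because $\mathrm d$ is a derivation and $\partial_1$ is a bimodule map, the subspaces
\[
A_n=\{(b,p)\ :\ p_r=0\text{ for }r>n,\quad \partial_1(p_1+\cdots+p_n)=\mathrm db\}
\]
form an increasing sequence of finite-dimensional unital subalgebras.

Their union is dense. To see this, take $(b,p)$ with $p$ finitely supported, and choose $z\in P_1$ with $\partial_1z=\mathrm db-\partial_1\sum_rp_r$. Placing $z/m$ in $m$ unused coordinates produces an element of some $A_n$ at distance $\|z\|/m$ from $(b,p)$.

By (e), some morphism $\psi:B\to A_n$ is at distance $<1$ from $b\mapsto(b,0)$. The first component $\theta$ of $\psi$ satisfies $\|\theta-\id\|<1$, so it is an automorphism of $B$. Hence
\[
\psi\theta^{-1}(b)=(b,(D_1b,\dots,D_nb,0,\dots))
\]
for derivations $D_r:B\to P_1$. Their sum $D$ satisfies $\partial_1D=\mathrm d$, and \eqref{eq:split} applies.

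\medskip
{\bf (f)$\Rightarrow$(b).} Equip the algebra $A_1=\{(b,p)\in B\oplus P_1:\partial_1p=\mathrm db\}$ with the decreasing sequence of norms $\|b\|+\|p\|/n$. The colimit is $B$, and the structure maps are the surjections $(b,p)\mapsto b$. A lift of $\id_B$ has the form $b\mapsto(b,Db)$ with $D$ as in \eqref{eq:split}.
\end{proof}

\section{Smallness forces compactness}\label{se:cpct}

We begin with two constructions in Banach algebras.

\begin{lemma}\label{le:cpct}
Every Banach algebra $A$ is the colimit in $\cat{BAlg}_{1,\le1}$ of a filtered diagram of injections whose structure maps are compact operators.
\end{lemma}
\begin{proof}
For a finite subset $F$ of the open unit ball of $A$, let $W_F$ be the free monoid on $F$. Evaluation of words is a contractive morphism $\ell^1(W_F)\to A$. It is compact, since there are finitely many words of each length $m$, and their values have norm at most $r^m$ for a fixed $r<1$.

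Let $A_F$ be its image, with the quotient norm. The inclusion $A_F\to A$ is compact and contractive, and the inclusions $A_F\to A_{F'}$ for $F\subseteq F'$ are contractive. If $a\in A$ and $t>\|a\|$, then $a\in A_F$ and $\|a\|_{A_F}\le t$ as soon as $a/t\in F$. Hence $A=\varinjlim_FA_F$.
\end{proof}

\begin{lemma}\label{le:bdd}
If $\Rep(\bG,-)$ satisfies {\rm(L)} for sequences of isometric embeddings, then every representation of $\bG$ is bounded.
\end{lemma}
\begin{proof}
Let $\pi\in\Rep(\bG,A)$, and let $D=M_2(A)$, normed by its action on the $\ell^1$-sum $A\oplus A$. The formulas
\[
\pi_m(g)=\begin{pmatrix}\pi(g)&(1-\pi(g))/m\\0&1\end{pmatrix},\qquad m\ge1,
\]
define a representation $\Pi=(\pi_m)$ of $\bG$ in $c(D)$. By \eqref{eq:tail}, $\dist(\Pi(g),c_n(D))\ge\|1-\pi(g)\|/(2n)$. By (L), the left-hand side is bounded in $g$ for some $n$.
\end{proof}

The algebras $A_F$ have no evident $C^*$ counterpart, so a different argument is needed there. It rests on approximate intertwiners between the GNS representations of nearby states.

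\begin{lemma}\label{le:gns}
Let $f_n\to f$ be a weak$^*$ convergent sequence of states on a separable $C^*$-algebra $C$, with GNS triples $(H_n,\pi_n,\xi_n)$ and $(H,\pi,\xi)$. After passing to a subsequence, there are operators $T_n:H\to H_n$ of norm at most $2$ with
\[
T_n\xi=\xi_n,\qquad \|T_n^*\xi_n-\xi\|\to0,\qquad \|\pi_n(x)T_n-T_n\pi(x)\|\to0\quad\text{for all }x\in C.
\]
\end{lemma}
\begin{proof}
Fix a finite set $F\subset C$ and $\delta>0$. Choose projections $p_m$, increasing strongly to $1$, onto finite-dimensional subspaces of $\pi(C)\xi$ that contain $\xi$. For $x\in F$ the commutators $[p_m,\pi(x)]$ tend weakly to $0$ in the Banach space of compact operators on $H$. By Mazur's theorem, some convex combination $e$ of the $p_m$ satisfies $\|[e,\pi(x)]\|<\delta$ for all $x\in F$; this is the construction of \cite[Theorem 1]{arv}. Note that $0\le e\le1$ and $e\xi=\xi$.

Let $W\subseteq\pi(C)\xi$ be the finite-dimensional space spanned by $eH$ and $\pi(F)eH$. Choose a linear map $\sigma:W\to C$ with $\pi(\sigma w)\xi=w$ and $\sigma\xi=1$, and define
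\[
J_n:W\to H_n,\qquad J_nw=\pi_n(\sigma w)\xi_n.
\]
Since $\langle J_nw,J_nw'\rangle=f_n((\sigma w')^*\sigma w)\to\langle w,w'\rangle$, we have $J_n^*J_n\to\id_W$. For $w\in eH$ and $x\in F$, the element $y=x\,\sigma w-\sigma(\pi(x)w)$ satisfies $\pi(y)\xi=0$, so
\[
\|\pi_n(x)J_nw-J_n\pi(x)w\|^2=f_n(y^*y)\to f(y^*y)=0.
\]
As $eH$ is finite-dimensional, this convergence is uniform on its unit ball.

Set $T_n=J_ne$. Then $\limsup\|T_n\|\le1$, $T_n\xi=\xi_n$, and $T_n^*\xi_n=eJ_n^*J_n\xi\to\xi$. For $x\in F$,
\[
\pi_n(x)T_n-T_n\pi(x)=(\pi_n(x)J_n-J_n\pi(x))e+J_n[\pi(x),e]
\]
has norm less than $2\delta$ when $n$ is large. To finish, let $F$ increase to a dense subset of $C$, let $\delta\to0$, and take one sufficiently large $n$ at each step.
\end{proof}

\begin{theorem}\label{th:detect}
Let $C$ be a $C^*$-algebra generated by a bounded subset $\Sigma$ that is not precompact. There are a filtered colimit $A=\varinjlim A_i$ of $C^*$ embeddings and a $*$-morphism $\Psi:C\to A$ such that
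\[
\inf_i\ \sup_{x\in\Sigma}\ \dist(\Psi(x),A_i)>0.
\]
\end{theorem}
\begin{proof}
If $C$ is not separable, write it as the colimit of its separable $C^*$-subalgebras and take $\Psi=\id$. Were the infimum zero, $\Sigma$ would lie in the closure of countably many of these, and $C$ would be separable.

Assume now that $C$ is separable, so that its state space $X$ is compact and metrizable. The evaluation map from $C$ to the continuous functions on $X$ is bounded below. By the Arzel\`a--Ascoli theorem, the image of $\Sigma$ is not equicontinuous. There are therefore states $f_n\to f$, elements $x_n\in\Sigma$ and a number $\alpha>0$ with
\[
|f_n(x_n)-f(x_n)|\ge\alpha.
\]
Pass to a subsequence and take $T_n$ as in Lemma~\ref{le:gns}. Let $\rho=\pi\oplus\bigoplus_n\pi_n$ act on $\widetilde H=H\oplus\bigoplus_nH_n$. Let $S_n$ be the self-adjoint operator on $\widetilde H$ whose only non-zero blocks are $T_n$ and $T_n^*$. Then $\|S_n\|\le2$, and $\|[S_n,\rho(x)]\|\to0$ for each $x\in C$. On the other hand,
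\[
\langle[\rho(x_n),S_n]\xi,\xi_n\rangle=f_n(x_n)-\langle\pi(x_n)\xi,T_n^*\xi_n\rangle=f_n(x_n)-f(x_n)+o(1),
\]
so $\liminf\|[S_n,\rho(x_n)]\|\ge\alpha$.

Put $M=\sup_{x\in\Sigma}\|x\|$, fix $0<t<\alpha/(8M)$, and define $\rho_n=e^{itS_n}\rho(\cdot)e^{-itS_n}$. Taylor's formula gives
\[
t\|[S_n,\rho(x)]\|-8t^2\|x\|\le\|\rho_n(x)-\rho(x)\|\le t\|[S_n,\rho(x)]\|.
\]
The upper bound shows that $\rho_n\to\rho$ pointwise in norm. Hence $\Psi=(\rho_n)$ is a $*$-morphism $C\to c(\cL(\widetilde H))$. The lower bound and \eqref{eq:tail} show that for every $n$,
\[
\sup_{x\in\Sigma}\dist\big(\Psi(x),c_n(\cL(\widetilde H))\big)\ge\tfrac12(t\alpha-8t^2M)>0.\qedhere
\]
\end{proof}

\section{The classification: algebras and groups}\label{se:class}

The following fact is known (\cite[Corollary 2]{sht}, \cite[\S2]{chi}). Its proof is short enough to include.

\begin{lemma}\label{le:span}
A precompact subgroup of $A^\times$ spans a finite-dimensional semisimple subalgebra of the Banach algebra $A$.
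\end{lemma}
\begin{proof}
Let $\bK$ be the closure of the subgroup in $A$. If a net $g_\nu$ in the subgroup converges, then so does a subnet of $g_\nu^{-1}$. Thus $\bK$ is a compact subgroup of $A^\times$. By the Peter--Weyl theorem there is a real continuous function $f$ on $\bK$, whose left translates span a finite-dimensional space, such that $a=\int_\bK f(k)k\,\mathrm dk$ satisfies $\|a-1\|<1$. The elements $ga=\int_\bK f(g^{-1}k)k\,\mathrm dk$, for $g\in\bK$, span a finite-dimensional space. Since $a$ is invertible, so does $\bK$. The span is semisimple because its regular module, being a representation of $\bK$, is completely reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thn:main}]
Condition (a) implies (b) and (c). By Lemma~\ref{le:surj}, each of those implies that
\begin{equation}\label{eq:weak}
\cF\text{ satisfies (L) for all filtered colimits of injections}.
\end{equation}

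{\bf \eqref{eq:weak}$\Rightarrow$(d).} We take the four cases in turn.
\begin{enumerate}[(1),wide=0pt]
\item Apply (L) to $\id_B$ and the colimit of Lemma~\ref{le:cpct}. It shows that $\id_B$ is a norm limit of compact operators, so $B$ is finite-dimensional. By Theorem~\ref{th:fd}, (e)$\Rightarrow$(a), it is hereditary.
\item If $B$ were infinite-dimensional, Theorem~\ref{th:detect} applied to its unit ball would give a morphism violating (L).
\item All representations of $\bG$ are bounded, by Lemma~\ref{le:bdd}. Given $\pi\in\Rep(\bG,A)$, write $A=\varinjlim A_F$ as in Lemma~\ref{le:cpct}. Then $\pi$ is a uniform limit of maps $\iota_F\psi$ with $\psi\in\Rep(\bG,A_F)$. Each $\psi$ is bounded and each $\iota_F$ is compact, so these maps have precompact range. Hence so does $\pi$.
\item If a unitary representation $\pi$ had non-precompact range, Theorem~\ref{th:detect} with $\Sigma=\pi(\bG)$ would give a unitary representation $\Psi\pi$ violating (L).
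\end{enumerate}

\medskip
{\bf (d)$\Rightarrow$(a).} In every case (D) follows from Lemma~\ref{le:dini}, and in case (1) condition (L) is part of Theorem~\ref{th:fd}.

Case (2) is \cite[Theorem A]{chi}, and can be recovered as follows. Given a $*$-morphism $\varphi:B\to A$, case (1) supplies an algebra morphism $\psi:B\to A_i$ with $\iota_i\psi$ as close to $\varphi$ as desired. Put $h=\int\psi(u)^*\psi(u)\,\mathrm du$, the integral being over the unitary group of $B$. Then $\iota_ih$ is close to $1$, so after increasing $i$ we may assume that $h$ is invertible. Since $\psi(u)^*h\psi(u)=h$ for unitary $u$, the morphism $h^{1/2}\psi(\cdot)h^{-1/2}$ preserves unitaries. It is therefore a $*$-morphism, and its composite with $\iota_i$ is again close to $\varphi$.

In cases (3) and (4), let $\pi$ be a (unitary) representation in $A=\varinjlim A_i$. By Lemma~\ref{le:span}, $\pi(\bG)$ is a bounded subset of a finite-dimensional semisimple ($C^*$-)subalgebra $S\subseteq A$. Semisimple algebras are hereditary, so cases (1) and (2) approximate the inclusion $S\to A$ by maps $\iota_i\psi$. The representations $\iota_i\psi\pi$ then approximate $\pi$ uniformly.
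\end{proof}

For locally compact groups we need three standard facts.
\begin{itemize}
\item For every representation $\pi$ of a locally compact group $\bG$, the quotient $\bG/\ker\pi$ is a Lie group (\cite[Theorem 1]{sht}; see also \cite[Theorem A]{chi2}).
\item A connected Lie group with bounded adjoint representation is isomorphic to $\bR^m\times\bK$, with $\bK$ compact \cite[\S12.1]{hn}.
\item A (unitary) representation in $A$ of an open subgroup of finite index $r$ induces a (unitary) representation of the whole group in $M_r(A)$. The restriction of the latter to the subgroup contains the former as a diagonal block.
\end{itemize}
The use of the first two for unitary representations of connected groups is classical; see \cite{kal}.

\begin{proof}[Proof of Theorem~\ref{thn:lc}]
By Theorem~\ref{thn:main}, we have to decide when all (unitary) representations have precompact range. If a Lie quotient $\bL$ has infinitely many components, then the regular representation of the discrete group $\bL/\bL_0$ is a unitary representation of $\bG$ with non-precompact range. So in both parts we may assume that all Lie quotients have finitely many components.

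(1) If all Lie quotients are compact, then every representation has compact range. Suppose that some Lie quotient $\bL$ is not compact, so that $\bL_0$ is not compact either. Either $\Ad(\bL_0)$ is unbounded, or $\bL_0\cong\bR^m\times\bK$ with $m>0$, in which case $\bL_0$ has an unbounded real character. Inducing to $\bL$, we obtain in both cases an unbounded finite-dimensional representation of $\bG$.

(2) Let $\chi:\bL_0\to\bR$ be a non-zero, hence surjective, continuous morphism. Sending $g$ to the function $s\mapsto e^{is\chi(g)}$ defines a unitary representation of $\bL_0$ in $C[0,1]$. Its range is not precompact, since two values are at distance $2$ whenever the corresponding values of $\chi$ differ by at least $4$. Induction yields a unitary representation of $\bG$ with non-precompact range.

Conversely, assume the condition in (2), let $\pi$ be a unitary representation, and put $\bL=\bG/\ker\pi$. The derivative $\mathrm d\pi$ is injective on the Lie algebra of $\bL$, and $X\mapsto\|\mathrm d\pi(X)\|$ is an $\Ad$-invariant norm there. Hence $\bL_0\cong\bR^m\times\bK$. The hypothesis forces $m=0$, so $\bL$ is compact and $\pi$ has compact range.
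\end{proof}

\begin{example}
If $\bG$ has a compact normal subgroup with Lie quotient, then $\Rep(\bG,-)$ preserves filtered colimits only when $\bG$ is compact. This covers discrete groups, and locally compact groups that are abelian or connected. For a connected locally compact group, $\Rep^*(\bG,-)$ preserves filtered colimits exactly when there is no non-zero continuous morphism $\bG\to\bR$. The group of orientation-preserving isometries of the plane is thus small in the unitary sense but not in the Banach sense.

The non-compact group $\bQ_p\rtimes\bZ_p^\times$ is small in both senses. Its Lie quotients are discrete. An open normal subgroup contains some $u\ne1$ from $\bZ_p^\times$, and hence the commutators $(u-1)\bQ_p=\bQ_p$. It therefore has finite index.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thn:iso}]
A filtered colimit of $C^*$ embeddings is also a colimit of isometric embeddings in $\cat{BAlg}_{1,\le1}$.

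Let $j$ be a bounded-below morphism from $B$ into a $C^*$-algebra, and let $\Sigma$ be the image of the unit ball of $B$. If $B$ is infinite-dimensional then $\Sigma$ is not precompact, and Theorem~\ref{th:detect} gives a morphism $\Psi j$ violating (L). So $B$ is finite-dimensional, and Theorem~\ref{th:fd}, (e)$\Rightarrow$(d), applies.

If $\bG$ has a non-compact Lie quotient, then the proof of Theorem~\ref{thn:lc}(1) produces either a unitary representation with non-precompact range or an unbounded representation. The first is excluded by Theorem~\ref{th:detect} and the second by Lemma~\ref{le:bdd}. Now apply Theorem~\ref{thn:lc}(1).
\end{proof}

The functor $\cat{BAlg}_1(B,-)$ is defined on a category of contractions, but its values consist of bounded morphisms. This mismatch cannot be avoided, as the contractive version is almost never small.

\begin{proposition}
The functor $\cat{BAlg}_{1,\le1}(B,-):\cat{BAlg}_{1,\le1}\to\cat{CMet}$ preserves filtered colimits if and only if $B$ is the scalar field.
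\end{proposition}
\begin{proof}
For the scalar field the functor is constant with a one-point value. Conversely, assume that it preserves filtered colimits. The morphisms $\id_B$ and $b\mapsto(b,0)$, which we used to prove finite-dimensionality and heredity, are contractive. So $B$ again has both properties.

Let $J$ be the radical of $B$ and give $S=B/J$ the quotient norm. Let $S_n$ be $S$ with the algebra norm $\|s\|+\|s\otimes1-1\otimes s\|/n$, so that $S=\varinjlim S_n$. A contractive morphism $B\to S_n$ close enough to the quotient map is surjective. It therefore descends to an automorphism $\theta$ of $S$ that is contractive as a map $S\to S_n$.

Since $\theta$ preserves the non-degenerate trace form of $S$, it preserves volume. It maps the unit ball of $S$ into that of $S_n$, which is contained in that of $S$, so the two balls coincide. Thus $s\otimes1=1\otimes s$ for all $s$, and $\dim S=1$. Now $B$ is local, so the projective module $J$ is free. As $\dim J<\dim B$, we get $J=0$.
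\end{proof}

\begin{remarks}\label{res:end}
\begin{enumerate}[(1),wide=0pt]
\item One can avoid infinite distances by admitting only bounded representations of $\bG$. The proof of Theorem~\ref{thn:main}, with Lemma~\ref{le:bdd} omitted, shows that the resulting functor preserves filtered colimits exactly when every bounded representation has precompact range.

\item For separable $B$, the proof of Theorem~\ref{thn:iso} obtains finite-dimensionality by constructing morphisms that converge pointwise but not uniformly. No such sequence exists if $B$ is {\it contractible}, that is, if it has a diagonal $\sum_ra_r\otimes b_r\in B\widehat\otimes B$. Indeed, if $\varphi_n\to\varphi$ pointwise, then the elements $u_n=\sum_r\varphi_n(a_r)\varphi(b_r)$ tend to $1$ and satisfy $\varphi_n(\cdot)u_n=u_n\varphi(\cdot)$, so the convergence is uniform. Extending this method to all separable Banach algebras would therefore show that the separable contractible ones are finite-dimensional. Whether infinite-dimensional contractible Banach algebras exist is a long-standing problem, recorded as open in \cite{mrs}. Theorem~\ref{thn:main} is unaffected by this difficulty, because Lemma~\ref{le:cpct} uses injections that are not isometric.
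\end{enumerate}
\end{remarks}

\end{document}
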